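\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\omc}{\widehat{\omega}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SSing}{\underline{Sing}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Hausdorff dimension and uniform exponents\\ by counting points and lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the upper and lower bounds of Bugeaud, Cheung and
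Chevallier for the Hausdorff dimension of the set of nondegenerate vectors in
$\R^2$ with uniform exponent at least $\mu\in(1/2,1)$. In particular, this
dimension equals $2(1-\mu)$ if and only if $\mu\ge\sqrt2/2$. The argument gives
the exact dimension for every $\mu$, which Das, Fishman, Simmons and Urba\'nski
obtained from their variational principle. It rests on an elementary count of
the rational points on a rational line.
\end{abstract}

\section{Introduction and results}

\subsection{Overview of known results}

Call $\theta=(\theta_1,\theta_2)\in\R^2$ \emph{nondegenerate} if
$1,\theta_1,\theta_2$ are linearly independent over $\Q$. Write $\|\cdot\|$ for
the distance to $\Z^2$ in the supremum norm.

\begin{definition}
The \emph{uniform exponent} $\omc(\theta)$ is the supremum of the $\mu$ such that
\begin{equation}\label{eq:def}
\min_{1\le q\le X}\|q\theta\|\le X^{-\mu}\qquad\text{for all large }X,
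\end{equation}
where $q$ runs over the integers. We write $\Sing^*(\mu)$ for the set of
nondegenerate $\theta$ with $\omc(\theta)\ge\mu$, and $\SSing^*(\mu)$ for the
set of nondegenerate $\theta$ satisfying \eqref{eq:def}.
\end{definition}

Thus
\begin{equation}\label{eq:incl}
\Sing^*(\mu')\subset\SSing^*(\mu)\subset\Sing^*(\mu)\qquad\text{for }\mu'>\mu .
\end{equation}
The uniform exponent of a nondegenerate vector lies in $[1/2,1]$, and we assume
throughout that $1/2<\mu<1$.

The dimension of these sets was studied by Baker \cite{Ba}, whose work gives
$\dim_H\Sing^*(\mu)\ge2(1-\mu)$. Cheung \cite{Ch} showed that the larger set of
all singular pairs has dimension $4/3$. Building on \cite{Ch,CC}, Bugeaud,
Cheung and Chevallier proved the next two statements
\cite[Theorems 1 and 3]{BCC}.

\begin{theoremA}
The Hausdorff dimension of $\Sing^*(\mu)$ is at most
\[
\frac{(3-2\mu)(1-\mu)}{\mu^2-\mu+1}\quad\text{if }\mu\le\frac{\sqrt2}2,
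\qquad\qquad 2(1-\mu)\quad\text{if }\mu\ge\frac{\sqrt2}2 .
\]
\end{theoremA}

\begin{theoremB}
If $\mu<\sqrt2/2$ and $b>0$, then
\[
\dim_H\SSing^*(\mu)\ge(1-\mu)\,
\frac{2b^2+2b\mu+b+(2-\mu)(2\mu-1)}{(b+2\mu-1)(\mu^2-\mu+b+1)} .
\]
\end{theoremB}

These bounds leave a gap when $\mu<\sqrt2/2$. Das, Fishman, Simmons and
Urba\'nski \cite{DFSU1,DFSU2} closed it by showing that Theorem B is sharp.
They deduce this from a general variational principle in the parametric geometry
of numbers, whose long proof uses a variant of Schmidt's game.

\subsection{New results}

What is new here is the proof, which reaches the exact dimension without using
any of the results just quoted. Put $w=1/(1-\mu)$, so that $w>2$ and $w\mu=w-1$.
Set
\[
f_\mu(\lambda)=\frac1{w\lambda+1}
\Bigl(2\lambda+2-\frac{(w-2)\lambda}{\lambda-1}\Bigr),
\qquad
\delta(\mu)=\sup_{\lambda>w-1}f_\mu(\lambda).
\]
For $\lambda>w-1$ we have $0<f_\mu(\lambda)<(2\lambda+2)/(2\lambda+1)<4/3$.
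The map $(\mu,t)\mapsto f_\mu((w-1)/t)$ extends continuously to
$(1/2,1)\times[0,1]$, with value $2/w$ at $t=0$. Hence $\delta$ is continuous and
\begin{equation}\label{eq:range}
2/w\le\delta(\mu)\le4/3 .
\end{equation}

\begin{theorem}\label{thm:upper}
For $1/2<\mu<1$, we have $\dim_H\Sing^*(\mu)\le\delta(\mu)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For $1/2<\mu<1$, we have $\dim_H\SSing^*(\mu)\ge\delta(\mu)$.
\end{theorem}

\begin{corollary}\label{cor}
Theorems A and B hold. The sets $\Sing^*(\mu)$ and $\SSing^*(\mu)$ both have
Hausdorff dimension $\delta(\mu)$. This number equals $2(1-\mu)$ for
$\mu\ge\sqrt2/2$, exceeds $2(1-\mu)$ for $\mu<\sqrt2/2$, and tends to $4/3$ as
$\mu\to1/2$.
\end{corollary}

A few more lines give the lower bound for the packing dimension proved in
\cite[Proposition 5]{BCC}.

\begin{proposition}\label{prop:packing}
For $1/2<\mu<1$ and $b>0$, we have
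\[
\dim_P\SSing^*(\mu)\ge
\frac{2b^2+2b\mu+b+(2-\mu)(2\mu-1)}{(b+2\mu-1)(\mu+1+2b)} .
\]
In particular, $\dim_P\SSing^*(\mu)\ge1$.
\end{proposition}

\subsection*{Sketch of the proofs}

Both bounds come from counting polygonal paths with rational vertices
$x_0,x_1,\dots$ that converge to $\theta$. Let $q_n$ be the height of $x_n$ and
$h_n$ the height of the line $x_nx_{n+1}$. The relevant paths are those whose
$n$-th side has length at most $r_n=q_n^{-1}h_n^{1-w}$. Given $x_n$ and the
orders of magnitude of the heights, there are about $h_n^2/q_n$ choices for the
line and about $r_nq_{n+1}^2/h_n$ choices for $x_{n+1}$ on it. The product of
these numbers is $(q_{n+1}/q_n)^2h_n^{2-w}$. It telescopes, so the paths with $n$
sides provide about
\begin{equation}\label{eq:heur}
q_n^2\,(h_0\cdots h_{n-1})^{2-w}
\end{equation}
balls of radius $r_n$. Two distinct lines meet at $x_n$, which forces
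$q_n\le h_{n-1}h_n$. When equality holds and $h_n=h_{n-1}^\lambda$, the count
\eqref{eq:heur} is about $r_n^{-f_\mu(\lambda)}$.

Several ideas are borrowed. The minimal points of Lemma \ref{lem:chain} are
those of Davenport and Schmidt \cite{DS}. Keeping only the points where the path
turns, and summing over the possible successors of a point, is the strategy of
\cite{Ch,CC,BCC}. Our Cantor set is a variant of the one in \cite{BCC}, with the
same growth rates. The symmetric treatment of points and lines, including
\eqref{eq:liou} and the identity in \eqref{eq:sine}, follows Laurent \cite{La},
who used it to construct single points with prescribed exponents.

There are two simplifications. For the upper bound, we weight a whole path by the
reciprocal of \eqref{eq:heur}. This removes the Farey lattices, the interpolated
radii and the distinction between ranges of $\mu$ found in \cite{BCC}, and it
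gives the sharp bound. For the lower bound, we place the children of a point
directly on a pencil of lines through it. One product estimate and a convexity
argument then replace the intermediate approximants, the distorted tilings and
the five-case count of \cite{BCC}.

\subsection{Questions and problems}

The exact packing dimension is also computed in \cite{DFSU2}.

\begin{problem}
Can the upper bound for the packing dimension be obtained by counting paths?
\end{problem}

\begin{problem}
Is there a telescoping count like \eqref{eq:heur} for flags of rational subspaces
which gives the analogue of $\delta(\mu)$ in $\R^3$?
\end{problem}

\section{Definitions and results about rational points and lines}

Let $|\cdot|$ be the Euclidean norm. We give $\mathbb P^2(\R)$ the metric
\[
d(u,v)=\frac{|u\times v|}{|u|\,|v|},
\]
the sine of the angle between $u$ and $v$. Rational points and rational lines are
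both represented by primitive vectors of $\Z^3$, always counted up to sign. The
norm of the vector is the \emph{height}. A point lies on a line when their
vectors are orthogonal, and $d$ also serves as a distance between lines.

We identify $\theta\in\R^2$ with a unit vector proportional to
$(\theta_1,\theta_2,1)$. The resulting map to $\mathbb P^2(\R)$ is locally
bi-Lipschitz, so it preserves dimensions. The nondegenerate vectors correspond
exactly to the points lying on no rational line. For a nonzero
$x=(p,q)\in\Z^2\times\Z$, the quantity $|x\times\theta|$ is comparable to
$|q(\theta_1,\theta_2)-p|$, and when it is small $|x|$ is comparable to $|q|$,
with constants depending on $\theta$. Therefore
\[
\omc(\theta)=\liminf_{X\to\infty}\frac{-\log D_\theta(X)}{\log X},
\qquad
D_\theta(X)=\min_{x\in\Z^3,\ 0<|x|\le X}|x\times\theta| .
\]

For a primitive vector $a$, the plane lattice $\Gamma_a=\Z^3\cap a^\perp$ has
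covolume $|a|$. Its primitive vectors are the rational points on the line $a$ or,
dually, the rational lines through the point $a$. Each of the next two lemmas
will be used in both ways.

\begin{lemma}\label{lem:few}
Let $u\in\Gamma_a$ be primitive. Every primitive $v\ne\pm u$ in $\Gamma_a$
satisfies
\begin{equation}\label{eq:liou}
d(u,v)\ge\frac{|a|}{|u|\,|v|}.
\end{equation}
If $|u|\le T$ and $\rho>0$, then at most $\pi\rho T^2/|a|$ such $v$ satisfy
$|v|\le T$ and $d(u,v)\le\rho$.
\end{lemma}

\begin{proof}
The vector $u\times v$ is a nonzero integer multiple of $a$, which gives
\eqref{eq:liou}. So the directions of $u$ and of the vectors to be counted make
angles at least $|a|/T^2$ with one another. They all lie in the plane $a^\perp$,
within an angle $\pi\rho/2$ on either side of $u$.
\end{proof}

\begin{lemma}\label{lem:many}
Let $u\in\Gamma_a$ be primitive, and let $\rho,T>0$ satisfy
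\[
2\rho|u|^2\le|a|\le\rho T|u| .
\]
Then at least $c\rho T^2/|a|$ primitive $v\in\Gamma_a$ satisfy $T\le|v|\le3T$ and
$\rho/3\le d(u,v)\le2\rho$, where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $M=\rho T|u|/|a|$ and $K=T/|u|$, so that $1\le M\le K/2$. Complete $u$ to a
basis $(u,u')$ of $\Gamma_a$ and consider $v=ku+mu'$ with $M\le m\le2M$. The
component of $v$ orthogonal to $u$ has length $m|a|/|u|\in[\rho T,2\rho T]$. So
$v$ satisfies the required inequalities whenever its coordinate along $u/|u|$
lies in $[T,2T]$. For a given $m$, this holds for all $k$ in an interval of length
$K\ge m$. At least $\lfloor K/m\rfloor\varphi(m)\ge K\varphi(m)/(2m)$ of these
$k$ are prime to $m$, where $\varphi$ is Euler's function. Since $\varphi(m)/m$
is positive and has mean value $6/\pi^2$, summing over $m$ gives at least
$cKM=c\rho T^2/|a|$ primitive vectors.
\end{proof}

\section{Upper bound for the Hausdorff dimension}

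For distinct rational points $x$ and $y$, let $h(x,y)$ be the height of the line
joining them.

\begin{definition}
Let $\sigma(x)$ be the set of rational points $y\ne x$ such that, with $h=h(x,y)$,
\[
|x|\le h^2,\qquad h^w\le|y|,\qquad d(x,y)\le|x|^{-1}h^{1-w}.
\]
A \emph{chain} is a finite or infinite sequence $x_0,x_1,\dots$ with
$x_{n+1}\in\sigma(x_n)$. For a chain we write $h_n=h(x_n,x_{n+1})$ and
$r_n=|x_n|^{-1}h_n^{1-w}$.
\end{definition}

The heights $|x_n|$ do not decrease along a chain, because $w>2$.

\begin{lemma}\label{lem:chain}
Let $\theta$ be nondegenerate with $\omc(\theta)>\mu$. There is an infinite chain
with $|x_n|\to\infty$ such that, for all $n$,
\[
d(\theta,x_n)\le r_n,\qquad |x_{n+1}|\le h_nh_{n+1},\qquad h_{n+1}\ge h_n^{w-1}.
\]
\end{lemma}

\begin{proof}
The step function $D_\theta$ is positive, non-increasing and tends to $0$. Hence
there are primitive vectors $y_0,y_1,\dots$ of strictly increasing height such
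that $D_\theta(X)=|y_i\times\theta|$ for $|y_i|\le X<|y_{i+1}|$. After discarding
finitely many of them, we have $2|y_i\times\theta|\le|y_{i+1}|^{-\mu}$ for all
$i$. The distances $d(\theta,y_i)$ decrease to $0$, so for $j>i$
\[
d(y_i,y_j)\le2d(\theta,y_i)\le|y_i|^{-1}|y_{i+1}|^{-\mu}.
\]
Let $h=h(y_i,y_{i+1})$. Taking $j=i+1$ and using \eqref{eq:liou}, we get
$h\le|y_{i+1}|^{1-\mu}$. Thus, for all $j>i$,
\begin{equation}\label{eq:best}
h^w\le|y_j|,\qquad d(y_i,y_j)\le2d(\theta,y_i)\le|y_i|^{-1}h^{1-w}.
\end{equation}

Call $y_i$ a corner if $y_{i-1},y_i,y_{i+1}$ are not collinear. There are
infinitely many corners, since the $y_i$ tend to $\theta$ and $\theta$ lies on no
rational line. List them in order as $x_0,x_1,\dots$ If $x_n=y_i$ and
$x_{n+1}=y_j$, then $y_i,\dots,y_j$ are collinear, so \eqref{eq:best} holds with
$h=h_n=h(x_n,x_{n+1})$. Two distinct lines of heights $h_n$ and $h_{n+1}$ pass
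through $x_{n+1}$. By \eqref{eq:best}, and by \eqref{eq:liou} with $a=x_{n+1}$,
\[
h_n^w\le|x_{n+1}|\le h_nh_{n+1}.
\]
Therefore $h_{n+1}\ge h_n^{w-1}\ge h_n$ and $|x_{n+1}|\le h_{n+1}^2$. Deleting
$x_0$ leaves the required chain.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $\eps>0$. If $|x|$ is large enough in terms of $w$ and $\eps$, then
\[
\sum_{y\in\sigma(x)}h(x,y)^{w-2}\,|y|^{-2-\eps}\le\tfrac12|x|^{-2-\eps}.
\]
\end{lemma}

\begin{proof}
The implied constants below depend only on $w$ and $\eps$. Split $\sigma(x)$ into
the classes
\[
H\le h(x,y)<2H,\qquad T\le|y|<2T,
\]
where $H=2^i|x|^{1/2}$ and $T=2^jH^w$ with integers $i,j\ge0$. Note that
$|x|\le H^2\le T$. By Lemma \ref{lem:few} with $a=x$ and $\rho=1$, a class
involves at most $1+4\pi H^2/|x|\ll H^2/|x|$ lines through $x$. By the same lemma
with $u=x$ and $\rho=|x|^{-1}H^{1-w}$, each of these lines carries
$\ll|x|^{-1}H^{-w}T^2$ points of the class. The class therefore contributes
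\[
\ll|x|^{-2}H^{2-w}T^2\cdot H^{w-2}T^{-2-\eps}
=2^{-\eps(iw+j)}|x|^{-2-\eps w/2}.
\]
The whole sum is thus $\ll|x|^{-2-\eps w/2}$, and $w/2>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $s$ with $\delta(\mu)<s<2$, and fix $\eps>0$. To a chain $x_0,\dots,x_n$
attach the weight
\[
W=|x_n|^{-2-\eps}(h_0\cdots h_{n-1})^{w-2}
\]
and the closed ball of centre $x_n$ and radius $W^{1/(s+\eps)}$. Fix $x_0$ of
height large enough for Lemma \ref{lem:sum}. By induction, the chains
$x_0,\dots,x_n$ have total weight at most $2^{-n}$. So the $(s+\eps)$-th powers of
the radii attached to all finite chains from $x_0$ have a finite sum. The set
$E(x_0)$ of points lying in infinitely many of these balls therefore has
Hausdorff dimension at most $s+\eps$.

Let $\theta$ be nondegenerate with $\omc(\theta)>\mu$. Take its chain from
Lemma \ref{lem:chain}, and delete initial terms so that $|x_0|$ is large. We claim
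that $\theta\in E(x_0)$. If not, then for all large $n$ the weight of
$x_0,\dots,x_n$ satisfies $W<r_n^{s+\eps}\le r_n^s|x_n|^{-\eps}$. Hence
\[
(h_0\cdots h_{n-1})^{w-2}<|x_n|^{2-s}h_n^{-s(w-1)}\le h_{n-1}^{2-s}h_n^{2-sw}.
\]
With $t_n=\log h_n>0$, this reads
\begin{equation}\label{eq:log}
(sw-2)\frac{t_n}{t_{n-1}}+(w-2)\sum_{j=0}^{n-1}\frac{t_{n-1-j}}{t_{n-1}}<2-s .
\end{equation}
By \eqref{eq:range} we have $sw>2$, so $\lambda=\limsup t_n/t_{n-1}$ is finite.
By Lemma \ref{lem:chain}, $\lambda\ge w-1>1$. For each fixed $j$ we have
$\liminf_n t_{n-1-j}/t_{n-1}\ge\lambda^{-j}$, so the lower limit of the sum in
\eqref{eq:log} is at least $\lambda/(\lambda-1)$. It follows that
\[
(sw-2)\lambda+\frac{(w-2)\lambda}{\lambda-1}\le2-s .
\]
This says that $s\le f_\mu(\lambda)$. But $f_\mu(\lambda)\le\delta(\mu)<s$, and
this contradiction proves the claim.

There are countably many $x_0$, and $s$ and $\eps$ are arbitrary. So the
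nondegenerate $\theta$ with $\omc(\theta)>\mu$ form a set of dimension at most
$\delta(\mu)$. Applying this to $\mu'\in(1/2,\mu)$ gives
$\dim_H\Sing^*(\mu)\le\delta(\mu')$. Now let $\mu'\to\mu$.
\end{proof}

\section{Lower bound for the Hausdorff dimension: tools}

Fix $\lambda>w-1$. From now on, implied constants depend only on $\mu$ and
$\lambda$. Put
\[
H_n=\exp(\lambda^n),\qquad Q_n=\tfrac13H_{n-1}H_n,\qquad R_n=Q_n^{-1}H_n^{1-w}.
\]

\subsection{Flags and their children}

\begin{definition}
A \emph{flag of level $n$} is a pair $(\ell,x)$, where $\ell$ is a rational line,
$x$ is a rational point on $\ell$, and
\[
H_{n-1}\le|\ell|\le3H_{n-1},\qquad Q_n\le|x|\le3Q_n .
\]
Its \emph{ball} is the closed ball of centre $x$ and radius $3R_n$.
\end{definition}

Flags exist at every large level: take $\ell=(1,\lceil H_{n-1}\rceil,0)$ and
$x=(\lceil H_{n-1}\rceil,-1,\lceil Q_n\rceil)$.

\begin{lemma}\label{lem:children}
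For large $n$ there are positive integers $L_n\asymp H_n^2/Q_n$ and
$P_n\asymp R_nQ_{n+1}^2/H_n$ with the following property. To each flag $(\ell,x)$
of level $n$ one can assign $L_nP_n$ flags $(\ell',x')$ of level $n+1$, called its
children, so that:
\begin{itemize}
\item[(i)] $\ell'$ passes through $x$, and $R_n/3\le d(x,x')\le2R_n$;
\item[(ii)] the points of distinct children are $\gg R_n/\max(L_n,P_n)$ apart;
\item[(iii)] for $t>0$, a set of diameter at most $tR_n$ contains
$\ll(1+tL_n)(1+tP_n)$ of these points.
\end{itemize}
\end{lemma}

\begin{proof}
For large $n$ we have $2|\ell|^2\le18H_{n-1}^2\le|x|\le H_n|\ell|$. So
Lemma \ref{lem:many} applies with $(a,u,\rho,T)=(x,\ell,1,H_n)$. It lets us choose
$L_n=\lceil cH_n^2/(3Q_n)\rceil$ lines $\ell'$ through $x$ with
$H_n\le|\ell'|\le3H_n$. Since $w>2$ and $\lambda>w-1$, for large $n$ each of them
satisfies
\[
2R_n|x|^2\le6H_{n-1}H_n^{2-w}\le|\ell'|\le\tfrac13H_n^{2+\lambda-w}
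\le R_nQ_{n+1}|x| .
\]
So Lemma \ref{lem:many} applies again, with $(a,u,\rho,T)=(\ell',x,R_n,Q_{n+1})$.
It lets us choose $P_n=\lceil cR_nQ_{n+1}^2/(3H_n)\rceil$ points $x'$ on $\ell'$
such that $(\ell',x')$ is a flag of level $n+1$ satisfying (i). The quantities
inside both ceilings tend to infinity, so $L_n$ and $P_n$ have the stated orders.

Let $(\ell',x')$ and $(\ell'',x'')$ be distinct children. If $\ell'=\ell''$, then
\eqref{eq:liou} gives $d(x',x'')\ge H_n/(9Q_{n+1}^2)\gg R_n/P_n$. If
$\ell'\ne\ell''$, it gives $d(\ell',\ell'')\ge Q_n/(9H_n^2)\gg1/L_n$. In that case
the sine rule in a right spherical triangle with a vertex at $x$ gives
\begin{equation}\label{eq:sine}
d(x',x'')\ge\min_{z\text{ on }\ell''}d(x',z)=d(x,x')\,d(\ell',\ell'')
\ge\tfrac13R_n\,d(\ell',\ell'').
\end{equation}
This proves (ii).

By \eqref{eq:sine}, the children whose points lie in a set of diameter at most
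$tR_n$ have their lines within $3t$ of one another. These lines belong to the
pencil through $x$, which is a circle, and are $\gg1/L_n$ apart. So there are
$\ll1+tL_n$ of them. On each line the points are $\gg R_n/P_n$ apart, so
$\ll1+tP_n$ of them lie in the set. This proves (iii).
\end{proof}

\subsection{The Cantor set}

The definitions give
\begin{equation}\label{eq:scales}
\frac{R_n}{L_n}\asymp H_n^{-1-w},\qquad
\frac{R_n}{P_n}\asymp H_n^{-1-2\lambda},\qquad
R_{n+1}=3H_n^{-1-w\lambda}.
\end{equation}
As $w<2\lambda<w\lambda$, each of these three lengths is negligible compared with
the one before it. By (i) and (ii), for large $n$ the balls of the children of a
flag of level $n$ lie inside the ball of that flag, and they are
$\gg H_n^{-1-2\lambda}$ apart.

Fix one flag of a sufficiently large level $n_0$, and consider only this flag and
its descendants. Let $\mathcal K$ be the Cantor set of the points which lie in a
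ball of every level $n\ge n_0$. Since $H_n$ increases, the separation just found
also holds for balls with different parents:
\begin{equation}\label{eq:gap}
\text{distinct balls of level $n+1$ are $\gg H_n^{-1-2\lambda}$ apart.}
\end{equation}
In particular, they are more than $R_{n+1}$ apart.

\begin{lemma}\label{lem:inside}
The set $\mathcal K$ is contained in $\Sing^*(\mu)$.
\end{lemma}

\begin{proof}
Let $\theta\in\mathcal K$, and let $(\ell_n,x_n)$ be the flag of level $n$ whose
ball contains $\theta$. Then
\[
|x_n\times\theta|\le9Q_nR_n=9H_n^{1-w}.
\]
Suppose that $\theta$ lies on a rational line $\ell$. The integer
$|\ell\cdot x_n|\le|\ell|\,|x_n\times\theta|$ then vanishes for large $n$. As
$\ell_{n+1}$ joins the distinct points $x_n$ and $x_{n+1}$, we get
$\ell_{n+1}=\ell$ for all large $n$. This is impossible because
$|\ell_n|\to\infty$. So $\theta$ is nondegenerate.

Given a large $X$, choose $n$ with $H_{n-1}^w\le X<H_n^w$. Then
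\[
|x_n\times\theta|\le9X^{-\mu},\qquad |\ell_n|/X\le3X^{-\mu}.
\]
If $|x_n|\le X$, put $v=x_n$. Otherwise, apply Minkowski's convex body theorem to
a rectangle of area $4|\ell_n|$ in the plane $\ell_n^\perp$. It gives a nonzero
$v\in\Gamma_{\ell_n}$ whose components parallel and orthogonal to $x_n$ have
lengths at most $X$ and $|\ell_n|/X$. Since $X<|x_n|$, this vector satisfies
$|v\times\theta|\le|x_n\times\theta|+|\ell_n|/X$. In both cases $|v|\le2X$ and
$|v\times\theta|\le12X^{-\mu}$. Hence $\omc(\theta)\ge\mu$.
\end{proof}

\section{Lower bound for the Hausdorff dimension: proofs}

We use two textbook facts about a Borel probability measure $\nu$ carried by a
compact set $\mathcal K$ \cite[Chapter 2]{Fa}. The first is the mass distribution
principle: if $\nu(F)/(\diam F)^s$ is bounded over the Borel sets $F$ of small
positive diameter, then $\dim_H\mathcal K\ge s$. The second is that
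$\dim_P\mathcal K\ge s$ if
$\limsup_{r\to0}\log\nu(B(\theta,r))/\log r\ge s$ for every $\theta\in\mathcal K$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $N_n$ be the number of balls of level $n$, and let $\nu$ be the probability
measure on $\mathcal K$ giving mass $1/N_n$ to each of them. We have
\[
N_{n+1}/N_n=L_nP_n\asymp(Q_{n+1}/Q_n)^2H_n^{2-w}.
\]
Multiplying these relations, we obtain
\begin{equation}\label{eq:N}
\begin{aligned}
\log N_n&=2(\lambda^{n-1}+\lambda^n)-(w-2)\frac{\lambda^n}{\lambda-1}+O(n)\\
&=\lambda^{n-1}(w\lambda+1)f_\mu(\lambda)+O(n).
\end{aligned}
\end{equation}
Fix $s$ with $0<s<f_\mu(\lambda)$. Since
$\log(1/R_n)=\lambda^{n-1}(w\lambda+1)+O(1)$, the sequence $1/(N_nR_n^s)$ is
bounded.

Let $F$ be a Borel set of small positive diameter. Write $\diam F=tR_n$ with
$R_{n+1}/R_n\le t\le1$. Then $F$ meets at most one ball of level $n$. The centres
of the balls of level $n+1$ that meet $F$ form a set of diameter at most $7tR_n$.
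By Lemma \ref{lem:children} (iii),
\[
\frac{\nu(F)}{(\diam F)^s}\ll\frac{(1+tL_n)(1+tP_n)}{N_{n+1}(tR_n)^s}.
\]
The right side is a sum of powers of $t$ with positive coefficients. It is
therefore a convex function of $\log t$, and is largest at an endpoint. At $t=1$
it is at most $4/(N_nR_n^s)$. At $t=R_{n+1}/R_n$ we have $tL_n\le1$ and $tP_n\le1$
by \eqref{eq:scales}, so it is at most $4/(N_{n+1}R_{n+1}^s)$. Both values are
bounded, whence $\dim_H\mathcal K\ge s$.

With Lemma \ref{lem:inside}, this shows that
$\dim_H\Sing^*(\mu)\ge f_\mu(\lambda)$. The condition $\lambda>w-1$ persists when
$\mu$ is replaced by a slightly larger $\mu'$. So \eqref{eq:incl} gives
$\dim_H\SSing^*(\mu)\ge f_{\mu'}(\lambda)$. Let $\mu'\to\mu$ and take the supremum
over $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Both sets have dimension $\delta(\mu)$, by \eqref{eq:incl} and Theorems
\ref{thm:upper} and \ref{thm:lower}. The number $\Delta=4w-w^2-2=w^2(1-2\mu^2)$
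has the sign of $\sqrt2/2-\mu$, and
\begin{equation}\label{eq:f}
f_\mu(\lambda)=\frac{2\lambda^2-(w-2)\lambda-2}{(\lambda-1)(w\lambda+1)}
=\frac2w+\frac{\Delta\lambda-2(w-1)}{w(\lambda-1)(w\lambda+1)} .
\end{equation}
Hence $\delta(\mu)=2/w=2(1-\mu)$ if $\mu\ge\sqrt2/2$, and $\delta(\mu)>2(1-\mu)$
otherwise.

Suppose that $\mu\le\sqrt2/2$, so that $\Delta\ge0$. Replacing
$\lambda/(\lambda-1)$ by $1$ in the definition of $f_\mu$, we find for
$\lambda>w-1$ that
\[
f_\mu(\lambda)\le\frac2w+\frac{\Delta}{w(w\lambda+1)}
\le\frac{w+2}{w^2-w+1}=\frac{(3-2\mu)(1-\mu)}{\mu^2-\mu+1}.
\]
This completes the proof of Theorem A.

For Theorem B, put $\lambda=w(\mu+b)$. Then $b>0$ means $\lambda>w-1$, and
\begin{gather*}
2\lambda^2-(w-2)\lambda-2=w^2\bigl(2b^2+2b\mu+b+(2-\mu)(2\mu-1)\bigr),\\
\lambda-1=w(b+2\mu-1),\qquad w\lambda+1=w^2(\mu^2-\mu+b+1).
\end{gather*}
By \eqref{eq:f}, the bound in Theorem B is exactly $f_\mu(\lambda)$.

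Finally, for fixed $\lambda>1$ we have
$f_\mu(\lambda)\to(2\lambda+2)/(2\lambda+1)$ as $\mu\to1/2$. Taking $\lambda$
close to $1$ and using \eqref{eq:range}, we see that $\delta(\mu)\to4/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:packing}]
Take $\lambda=w(\mu+b)$. By \eqref{eq:gap}, there are radii
$\rho_n\asymp H_n^{-1-2\lambda}$ such that $\nu(B(\theta,\rho_n))\le1/N_{n+1}$ for
all $\theta\in\mathcal K$. So \eqref{eq:N} gives
\[
\dim_P\Sing^*(\mu)\ge\dim_P\mathcal K\ge
\frac{w\lambda+1}{2\lambda+1}\,f_\mu(\lambda).
\]
As $2\lambda+1=w(\mu+1+2b)$, the right side is the fraction in the statement. It
is continuous in $\mu$, so by \eqref{eq:incl} the bound also holds for
$\SSing^*(\mu)$. It tends to $1$ as $b\to\infty$.
\end{proof}

\end{document}
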